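# Resolving the quartic is unique: the last case of Farb's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every holomorphic map Conf₄(ℂ) → Confₘ(ℂ), m ≥ 3, is, up to an affine twist, the identity or a map factoring through Ferrari's resolvent cubic. This is the last open case of a conjecture of Farb. It follows from a rigidity theorem for irreducible homomorphisms B₄ → Bₘ. The same method classifies the irreducible non-cyclic homomorphisms from Bₙ, n ≥ 6, to the mapping class group of any punctured sphere. As a consequence, the only non-constant holomorphic maps between moduli spaces of hyperelliptic curves are the identity maps.

## 1. Introduction

Let Confₙ be the space of n-element subsets of ℂ, and let Bₙ = π₁(Confₙ). An *affine twist* of a holomorphic map Ψ: Confₙ → Confₘ is a map ξ ↦ a(ξ)·Ψ(ξ), where a: Confₙ → Aff(ℂ) is holomorphic. Ferrari's map R: Conf₄ → Conf₃ is

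$$R\{a,b,c,d\}=\{ab+cd,\ ac+bd,\ ad+bc\}.$$

The kernel F of R\_\*: B₄ → B₃ is free of rank two. A group of braids or mapping classes is *irreducible* if it preserves no nonempty multicurve.

We state Farb's conjecture [Fa, Conjecture 2.1] in the amended form used in [HS] and [DHMS].

**Conjecture.** Let n ≥ 4 and m ≥ 3. Modulo the action of Aff(ℂ) on the target, every holomorphic map Confₙ → Confₘ is constant, is the identity, or has n = 4 and factors through R.

### Previous results

For n ≥ 5, Lin [L1] proved the conjecture when m ≤ n. L. Chen and Salter [LCS] proved it when m ≤ 2n, using work of Chen, Kordek and Margalit [CKM].

In July 2026, De Pool, Huxford, Minahan and Schillewaert [DHMS] proved it for all n ≥ 5. They showed that for n ≥ 5, an irreducible non-cyclic homomorphism Bₙ → Bₘ is an automorphism modulo the center. They also deduced rigidity for maps between moduli spaces of hyperelliptic curves with a marked Weierstrass point. Their arguments use the connectivity of the commuting graph of the standard generators, which fails for n = 4, and they leave that case open.

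For n = 4, the best previous result is due to Huxford and Schillewaert [HS], who settled m = 3 and m = 4.

### New results

Call a subgroup Γ ≤ B₄ *admissible* if F ≤ Γ and Γ·Z(B₄) has finite index in B₄. Examples are B₄ and its commutator subgroup B₄′.

**Theorem A.** Let Γ be admissible, let m ≥ 3, and let Φ: Γ → Bₘ be a homomorphism with irreducible image. Then one of the following holds.

1. Φ(F) = 1, so that Φ factors through R\_\*.
2. m = 4, and Φ agrees modulo the center with an automorphism of B₄.

**Theorem B.** Let m ≥ 3. Every holomorphic map Conf₄ → Confₘ is an affine twist either of the identity or of Ψ′∘R, for some holomorphic Ψ′: Conf₃ → Confₘ. Together with [DHMS], this proves Farb's conjecture.

The method also applies when the target has no distinguished point ∞. Let Mod₀,ₘ be the mapping class group of the sphere with m unordered punctures.

**Theorem C.** Let n ≥ 6 and m ≥ 4, and let Φ: Bₙ → Mod₀,ₘ have irreducible, non-cyclic image. Then m ∈ {n, n+1}. Moreover, there are a sign ε and a chain of arcs, with half-twists τ₁, …, τₙ₋₁, such that Φ(σᵢ) = τᵢ^ε for all i.

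Since Bₘ/Z(Bₘ) is a subgroup of Mod₀,ₘ₊₁, this strengthens the main theorem of [DHMS] for n ≥ 6. The proof does not use that theorem.

**Corollary D.**

1. Let n ≥ 6 and m ≥ 4. A non-constant holomorphic map of orbifolds M₀,ₙ/Sₙ → M₀,ₘ/Sₘ has m = n and is the identity on coarse spaces.
2. A non-constant holomorphic map between the moduli orbifolds of hyperelliptic curves of genera g, g′ ≥ 2 has g = g′ and is the identity on coarse spaces.

We do not classify maps out of Conf₃, which the conjecture excludes. We also do not treat n = 5 in Theorem C.

### The idea

W. Chen and Salter [WCS] identify Conf₄ modulo translations with the space of triples (elliptic curve, nonzero point, nonzero differential). Ferrari's map forgets the point. So F is the fundamental group of a once-punctured torus, and B₄/Z(B₄) is Aut⁺(F), as first shown by Dyer, Formanek and Grossman [DFG].

We study a homomorphism through its restriction to this punctured torus. The group F has a basis x, y in which each element conjugates one of the two half-twists making up the other element to the second. This symmetry replaces the commuting graph. The images of x and y must each push a disc off itself, and planarity then forces the four discs to form a square (Lemma 2).

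Exterior parts of braids are used in [CKM] and [DHMS], and maximal curves play a central role in [DHMS]. The symmetry argument in Step 2 of Section 6 is in the spirit of the totally symmetric sets of Kordek and Margalit [KM].

## 2. Preliminaries

### The group F

In Bₙ, put δ = σ₁⋯σₙ₋₁ and σ₀ = δσₙ₋₁δ⁻¹. The σᵢ, for i ∈ ℤ/n, are the half-twists about the sides of an n-gon, and δσᵢδ⁻¹ = σᵢ₊₁. For n = 4, the group F has the basis

$$x=\sigma_1\sigma_3^{-1},\qquad y=\delta x\delta^{-1}=\sigma_2\sigma_0^{-1}.$$

This is the σ₁-conjugate of the usual basis x, σ₂xσ₂⁻¹. The braid relation gives σ₀ = σ₁σ₂σ₃σ₂⁻¹σ₁⁻¹ = xσ₂x⁻¹. Conjugating by δ gives a second identity, so that

$$x\sigma_2x^{-1}=\sigma_0,\qquad y\sigma_3y^{-1}=\sigma_1. \tag{1}$$

By [DFG], conjugation gives a surjection B₄ → Aut⁺(F) with kernel Z(B₄). In particular, some element of B₄′ acts on H₁(F) = ℤ² by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This matrix minus the identity is invertible over ℤ. Since F ≤ B₄′, it follows that

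$$F=[F,B_4']. \tag{2}$$

### Discs and cores

We work on a sphere with at least four punctures. Curves are essential simple closed curves, represented by geodesics of a fixed complete hyperbolic metric. We write |X| for the number of punctures in a set X. There are two settings.

* **Planar.** One puncture is ∞, and we use only mapping classes that fix it. These form Bₘ/Z(Bₘ). For a curve c, let D(c) be the closed disc bounded by c that misses ∞. No curve is called balanced.
* **Spherical.** All mapping classes are allowed. A curve is *balanced* if its two sides contain equally many punctures. Otherwise D(c) is the closed side with fewer punctures.

The *size* of an unbalanced curve is |c| = |D(c)|. Mapping classes preserve size. The discs of two disjoint unbalanced curves are nested or disjoint, and **distinct disjoint curves of equal size bound disjoint discs**.

Let C be a multicurve with no balanced curve. Its *core* O(C) is the complement of the interiors of the discs D(c), c ∈ C. The core has at least three *ends*, meaning punctures and boundary curves. A mapping class preserving C acts on O(C). In describing this action we treat boundary curves as punctures.

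### Standard facts

Write CRS(f) for the canonical reduction system of f. If it has no balanced curve, put O_f = O(CRS(f)). We use the following facts [BLM, Iv, FM].

* **(N1)** CRS is equivariant under conjugation and unchanged by nonzero powers. No curve crossing CRS(f) is fixed by f.
* **(N2)** If f and f′ commute, then CRS(f) ∪ CRS(f′) is a multicurve that is preserved by both and contains CRS(ff′).
* **(N3)** The action of f on O_f is periodic or pseudo-Anosov.
* **(N4)** An infinite normal subgroup of an irreducible group is irreducible [Iv, Chapter 7].
* **(N5)** A finite group of mapping classes of a sphere with at least three punctures is realized by rotations. The unsigned rotation angle of an element is a conjugacy invariant. A nontrivial periodic class fixes at most two punctures, and acts nontrivially on every invariant essential subsurface with at least three ends.
* **(N6)** Commuting pseudo-Anosov classes have the same pair of projective foliations. A class exchanging the two foliations has finite order. On the group fixing both, the logarithm of the stretch of one foliation is a homomorphism to ℝ with finite kernel.

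Call g *core-trivial* if CRS(g) has no balanced curve and g has a representative that is the identity on O_g. Facts (N3) and (N5) give the following criterion.

* **(N7)** Suppose that g preserves a multicurve C ⊃ CRS(g) with no balanced curve, and acts trivially on O(C). Then g is core-trivial.

## 3. The square lemma

This section applies in both settings. A *band* in a core O is an embedded closed rectangle, without punctures, that meets ∂O exactly in two opposite sides, called its *short sides*.

**Lemma 1.** Let g be core-trivial. Let c be an unbalanced curve such that gc is distinct and disjoint from c, and |c| ≥ |d| for all d ∈ CRS(g).

Then there are distinct boundary curves d₁, d₂ of O_g, both of size |c|, and a band A ⊂ O_g joining them. There is also a representative φ of g that takes c to gc, preserves A and each D(dᵢ), and is the identity on O_g ∖ A. They satisfy:

* **(a)** D(c) and D(gc) lie in the disc U = D(d₁) ∪ A ∪ D(d₂). Both c and gc meet A in a nonempty family of arcs running from d₁ to d₂.
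* **(b)** Each of D(c) and D(gc) contains half of the punctures of each D(dᵢ).
* **(c)** For an arc α of (c ∪ gc) ∩ D(dᵢ), let H(α) be the closed half-disc cut off by α that misses dᵢ ∖ A. If α ⊂ c, then H(α) ∩ H(φα) = ∅.

*Proof.* Put O = O_g. The curve c does not lie in O, since gc ≠ c. By the size hypothesis, it does not lie in any disc D(d) with d ⊂ ∂O either. So c crosses ∂O, and so does gc.

Enclose each parallel class of arcs of (c ∪ gc) ∩ O in a band. Choose the bands pairwise disjoint, with long sides disjoint from the arcs. Let K be the closure of the complement of the bands in O. Every boundary curve of O meets K.

*Step 1: the representative.* Start with a representative of g that is the identity on O. It takes c to a curve that is isotopic to gc and in minimal position with ∂O. By uniqueness of minimal position, an isotopy preserving ∂O changes it to a representative φ₁ with φ₁(c) = gc. In particular, the arc systems c ∩ O and gc ∩ O are isotopic in O. So each band contains equally many arcs of each.

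Let ρ be a homeomorphism of O that fixes K pointwise and, within each band, slides the arcs of c in order onto those of gc. Then ρ⁻¹φ₁|O is isotopic to the identity and preserves c ∩ O. Since O has at least three ends, the Alexander method [FM, §2.3] shows that it is isotopic to the identity through homeomorphisms preserving c ∩ O.

Extend this isotopy over a collar of ∂O. We obtain a representative φ with φ(c) = gc and φ|O = ρ.

The discs D(c) and D(gc) = φD(c) are disjoint, and φ fixes K pointwise. Hence both discs miss K.

*Step 2: half-discs are displaced.* For each boundary curve d of O, choose p_d ∈ d ∩ K. For an arc α of (c ∪ gc) ∩ D(d), let H(α) be the half-disc cut off by α that misses p_d. For α ⊂ c we have φH(α) = H(φα).

Suppose that H(α) meets H(φα). The two arcs are disjoint and both half-discs miss p_d, so the half-discs are nested. They contain equally many punctures. So α and φα cobound an unpunctured strip whose other two sides lie in d ∖ {p_d}.

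Undo the slide ρ by an isotopy that preserves D(d) and fixes p_d. This gives a representative ψ of g that is the identity on O. The arcs α and ψα have the same endpoints, and they are homotopic in the punctured disc through arcs with endpoints in the interval d ∖ {p_d}. Hence they are homotopic relative to their endpoints.

Since O has at least three ends, we can close up α with an essential arc in O. The resulting curve is fixed by g, and it crosses d by the bigon criterion. This contradicts (N1). So H(α) ∩ H(φα) = ∅.

*Step 3: there is only one band.* A point of K in H(α) would also lie in H(φα). So the interval H(α) ∩ d misses K, and both endpoints of α lie on the same short side of the same band.

Following c around, we see that it uses only one band A. Every band contains an arc of c, so A is the only band. Say it joins d₁ to d₂, where possibly d₁ = d₂.

The frontier of U = D(d₁) ∪ A ∪ D(d₂) lies in K. So U contains D(c) and D(gc), and

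$$2|c|\le |D(d_1)\cup D(d_2)|.$$

Since |dᵢ| ≤ |c|, we get d₁ ≠ d₂ and |dᵢ| = |c|, and every puncture of U lies in D(c) ∪ D(gc). Finally, φ preserves D(dᵢ) and takes D(c) to D(gc), which gives (b). ∎

Four curves c, d, c′, d′ of equal size *form a square* if:

* D(c) ∩ D(c′) = ∅ and D(d) ∩ D(d′) = ∅;
* each of c, c′ crosses each of d, d′ exactly twice, and the corresponding discs meet in a single disc, called a *corner*, containing |c|/2 punctures;
* the union of the four discs is an annulus, one of whose two complementary discs has no punctures.

The other complementary disc contains a puncture, since d and d′ are not isotopic. We call its boundary the *rim*. The rim and the boundaries of the corners may be inessential.

**Lemma 2.** Let g and h be core-trivial. Let M and L be multicurves such that M ∪ gM and L ∪ hL are multicurves with no balanced curve, and

$$\mathrm{CRS}(h)\subset M\cup gM,\qquad \mathrm{CRS}(g)\subset L\cup hL.$$

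Suppose that c ∈ M ∩ CRS(h) has maximal size among the curves of M ∪ L, and that gc ≠ c.

Then there is d ∈ L such that c, d, gc, hd form a square, and d, hd are the curves d₁, d₂ of Lemma 1. Up to isotopy, g and h preserve the rim, g exchanges the two corners in each of D(d), D(hd), and h exchanges the two corners in each of D(c), D(gc).

*Proof.* Apply Lemma 1 to (g, c), obtaining d₁, d₂, A and φ. The curve d₁ crosses c ∈ CRS(h), so hd₁ ≠ d₁. Choose d ∈ L with d₁ ∈ {d, hd}.

Then Lemma 1 applies to (h, d). It gives boundary curves c₁, c₂ of O_h of size |c|, joined by a band A′. By (b), the sets D(c₁) ∪ D(c₂) and D(d) ∪ D(hd) contain the same punctures.

Each of D(c) and D(gc) contains punctures of D(d₁), so each meets D(c₁) ∪ D(c₂). These four curves have equal size and belong to the multicurve M ∪ gM. Hence {c₁, c₂} = {c, gc}. It follows that D(d) ∪ D(hd) and D(d₁) ∪ D(d₂) contain the same punctures. In the same way we get {d₁, d₂} = {d, hd}.

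Fix i, put D = D(dᵢ), and choose p ∈ dᵢ ∖ A. The point p lies outside D(c) ∪ D(gc). By Lemma 1(a) for (h, d), it lies in A′, and the component Q of D ∩ A′ containing it is a sub-band of A′.

The long sides of Q lie on dᵢ. Its short sides are an arc α of c ∩ D and an arc α′ of gc ∩ D. Thus

$$D=H(\alpha)\cup Q\cup H(\alpha'). \tag{3}$$

The interior of Q misses c ∪ gc. So for every arc β of (c ∪ gc) ∩ D, the half-disc H(β) lies in H(α) or in H(α′). Lemma 1(c) now gives

$$H(\varphi\alpha)\subset H(\alpha'),\qquad H(\varphi^{-1}\alpha')\subset H(\alpha).$$

Applying φ to the second inclusion shows that φα = α′.

Order the interval dᵢ ∖ {p} so that H(α) lies to the left of H(α′). The map φ preserves this order. Suppose an arc β of c ∩ D lay in H(α′). Then H(β) would lie to the right of H(α), so H(φβ) would lie to the right of H(α′). This is impossible.

So all of c ∩ dᵢ lies in H(α). That is, α joins the two extreme arcs of c ∩ A. This holds for both i = 1 and i = 2, so these two extreme arcs and the two arcs α make up all of c.

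Consequently D(c) is the union of the two half-discs H(α) and a sub-band of A. Likewise D(gc) is the union of the two half-discs H(α′) and a disjoint sub-band. Together with Lemma 1(b), this shows that the four curves form a square. The unpunctured complementary disc is the part of A between the two sub-bands.

The rim is isotopic to ∂U, which φ preserves. By (3), φ takes H(α) to H(α′), and takes Q ∪ H(α′) to Q ∪ H(α). So it exchanges the two corners in D up to isotopy. The statements about h follow by interchanging the two applications of Lemma 1. ∎

## 4. Proof of Theorem A

We work in the planar setting. Let Γ be admissible and let Φ: Γ → Bₘ be any homomorphism. Put g = Φ(x) and h = Φ(y).

Choose k > 0 and elements t₂ ∈ Γ ∩ σ₂ᵏZ(B₄) and t₃ ∈ Γ ∩ σ₃ᵏZ(B₄). Put s₂ = Φ(t₂) and s₃ = Φ(t₃), and define

$$s_0=gs_2g^{-1},\qquad s_1=hs_3h^{-1}. \tag{4}$$

By (1),

$$[s_1,s_3]=[s_0,s_2]=1,\qquad g^k=s_1s_3^{-1},\qquad h^k=s_2s_0^{-1}. \tag{5}$$

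Also g commutes with s₁ and s₃, and h commutes with s₀ and s₂.

**Lemma 3.** The braids g and h have exponent sum zero. If one of them preserves a multicurve C and acts periodically on O(C), then it acts trivially on O(C).

*Proof.* The first statement follows from (4) and (5).

Let rot: Bₘ → ℝ be the twist number, or fractional Dehn twist coefficient [Ma]. It is a homogeneous quasimorphism, so it is conjugation invariant and additive on commuting elements. It equals 1 on the full twist zₘ, and it vanishes on braids supported in the discs of a multicurve. By (4) and (5), rot(g) = rot(h) = 0.

Suppose g acts periodically on O(C). Collapsing the outermost discs of C to points gives a braid ḡ ∈ B_r with ḡᴺ = z_r^j for some N > 0 and some j. Then gᴺzₘ⁻ʲ is supported in those discs, so j = N·rot(g) = 0. Braid groups are torsion-free, so ḡ = 1. The proof for h is the same. ∎

Now assume that Φ(Γ) is irreducible and that Φ(F) ≠ 1.

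**Step 1: Φ(F) is irreducible.** If g = 1, then s₀ = s₂, so hᵏ = 1 and h = 1. Similarly h = 1 implies g = 1. So both are nontrivial. Having exponent sum zero, both have infinite order modulo the center. By (N4), Φ(F) = ⟨g, h⟩ is irreducible.

**Step 2: g and h are core-trivial.** By (N3) and Lemma 3, it suffices to show that they are not pseudo-Anosov on their cores. Suppose that g is pseudo-Anosov on O_g.

The g-invariant multicurve CRS(s₁) ∪ CRS(s₃) contains CRS(g), and it has no curve in the interior of O_g. So O_g lies in the cores of both s₁ and s₃.

By (5), one of s₁, s₃ has infinite order on O_g, so it is pseudo-Anosov on its own core. They are conjugate, so both are. Each preserves the subsurface O_g of its core, so both cores equal O_g.

By (4), h preserves O_g. Step 1 then shows that O_g is the whole surface. So g, s₁, s₃ are commuting pseudo-Anosov classes, and by (4) the class h preserves their pair of foliations.

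Since h has infinite order, it fixes each foliation. The homomorphism in (N6) therefore takes equal values on s₁ and s₃, and vanishes on g. This is a contradiction. The proof for h is the same.

**Step 3: m = 4.** Put M = CRS(s₂) and L = CRS(s₃). Then gM = CRS(s₀) and hL = CRS(s₁). By (5) and (N2), M and L satisfy the hypotheses of Lemma 2. They are nonempty, because g and h are core-trivial and nontrivial modulo the center.

Suppose that the maximal size of a curve in M ∪ L is attained in M. Let M₀ be the set of curves of that size in M. They are outermost in M ∪ gM, so they lie in O_h and are fixed by h.

If M₀ ⊂ gM, then M₀ = gM₀, contrary to Step 1. So there is c ∈ M₀ ∖ gM. Then gc ≠ c. Also c ∈ CRS(h), by (N2) applied to s₂ = hᵏs₀. So Lemma 2 applies. If the maximal size is attained only in L, exchange the roles of g and h.

In either case we get a square c, d, gc, hd. Its rim and its set of corners are invariant under ⟨g, h⟩. By Step 1, the rim and the boundaries of the corners are inessential. So each corner contains one puncture, and the only other puncture is ∞. Thus m = 4.

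**Step 4: identifying Φ.** The four discs are neighborhoods of the sides of an embedded quadrilateral. After conjugating Φ, we may assume that c and gc are the curves of σ₂ and σ₀, and that d and hd are those of σ₁ and σ₃, in some order.

The core of g is bounded by d and hd, so g = σ₁ᵃσ₃ᵇ modulo the center. By (1), x⁻¹g = σ₁ᵃ⁻¹σ₃ᵇ⁺¹ fixes c. Since c crosses both d and hd, (N1) gives a = 1 and b = −1. The exponent sum of g is zero, so g = x. In the same way, h = y or h = y⁻¹.

The automorphism σᵢ ↦ σ₄₋ᵢ⁻¹ of B₄, induced by a reflection of the square, fixes x and inverts y. So after composing Φ with an automorphism of B₄, we may assume that Φ is the identity on F.

For every γ ∈ Γ, the braid γ⁻¹Φ(γ) now centralizes F. By [DFG] it is central. ∎

## 5. Proof of Theorem B

We use the following known fact.

* **(H)** Let V be a smooth connected quasi-projective variety, and let G ≤ S_r. The monodromy group of a non-constant holomorphic map of orbifolds V → M₀,ᵣ/G is infinite and irreducible.

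If the monodromy were finite, a finite cover of V would map holomorphically to Teichmüller space. That space is a bounded domain, so the map would be constant. Irreducibility goes back to Shiga [Sh] when V is a curve. For general V, see [DS, Theorem 1.2].

Let Ψ: Conf₄ → Confₘ be holomorphic. It induces a map to Confₘ/Aff = M₀,ₘ₊₁/Sₘ.

**Case 1: Ψ\_\*(F) ≠ 1.** The elements of Ψ\_\*(F) have exponent sum zero, so this group is infinite modulo the center. Hence the induced map is non-constant, and Ψ\_\* is irreducible by (H). Theorem A gives m = 4.

By [HS, Theorem 1.1], every holomorphic self-map of Conf₄ is an affine twist of the identity, of a map that is constant modulo Aff, or of a map that factors through R. Maps of the last two kinds kill F. So Ψ is an affine twist of the identity.

**Case 2: Ψ\_\*(F) = 1.** Let Conf₃⁰ be the space of configurations with barycenter 0. Let R₀: Conf₄ → Conf₃⁰ be R followed by centering. This map is translation invariant. It sends the roots of X⁴ + pX² + qX + r to those of T³ − (I/3)T + J/27, where

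$$I=p^2+12r,\qquad J=72pr-27q^2-2p^3 .$$

Thus R₀ is a surjective submersion. Its fiber over (I, J) is the product of ℂ with the once-punctured elliptic curve 27q² = −8p³ + 6Ip − J, as in [WCS]. The fundamental group of a fiber maps into F.

Let Δₙ denote the discriminant. Its class generates H¹(Confₙ; ℤ), so Δₘ∘Ψ = Δ₄ʲeᵘ for some integer j and some holomorphic function u. Center Ψ and multiply it by exp(−u/(m(m−1))). This affine twist does not change Ψ\_\*. After it, Ψ has barycenter 0 and

$$\Delta_m\circ\Psi=\Delta_4^{\,j}=(\Delta_3\circ R_0)^j .$$

On a fiber of R₀, the monodromy of Ψ is trivial. By (H), Ψ maps the fiber into a single Aff-orbit. An orbit contains only finitely many configurations with barycenter 0 and a given discriminant. Since the fiber is connected, Ψ is constant on it.

Hence Ψ = Ψ₁∘R₀ for some map Ψ₁, which is holomorphic because R₀ has local holomorphic sections. Let Ψ′ be centering followed by Ψ₁. Then Ψ = Ψ′∘R. ∎

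## 6. Proof of Theorem C

We work in the spherical setting. Put sᵢ = Φ(σᵢ) for i ∈ ℤ/n. Call i and j *distant* if j ∉ {i−1, i, i+1}. The graph of distant pairs is connected.

By change of coordinates, all ordered pairs of half-twists about disjoint arcs are conjugate in Bₙ. Also, every permutation of σ₁, σ₃, σ₅ is realized by a conjugation.

We use two classical facts. First, for n ≥ 5 the group Bₙ′ is perfect, and it is generated by the σᵢσⱼ⁻¹ with i, j distant in {1, …, n−1} [GL, L2]. Second, for n ≥ 6 every homomorphism Bₙ → S₅ has cyclic image [L2].

**Step 0: Φ(Bₙ′) is infinite and irreducible.** This group is nontrivial and perfect. If it were finite, it would be A₅ by (N5). Conjugation would then give a non-cyclic homomorphism Bₙ → Aut(A₅) = S₅. So it is infinite, and it is irreducible by (N4).

**Step 1: CRS(sᵢ) has no balanced curve, and sᵢ is periodic on its core.** A multicurve contains at most one balanced curve. If each CRS(sᵢ) contained one, these curves would agree for distant indices, hence for all indices. This contradicts irreducibility.

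Suppose the sᵢ are pseudo-Anosov on their cores. For distant i and j, the multicurve CRS(sⱼ) is sᵢ-invariant, so it has no curve in the interior of the core of sᵢ. By symmetry the two cores agree.

So all the cores agree, and by irreducibility they are the whole surface. By (N6), all the sᵢ have the same foliations and Φ(Bₙ′) is finite. This contradicts Step 0.

**Step 2: sᵢsⱼ⁻¹ is core-trivial for distant i and j.** Let C = CRS(s₁) ∪ CRS(s₃) ∪ CRS(s₅) and O = O(C). Then s₁, s₃, s₅ act on O as commuting periodic classes r₁, r₃, r₅.

Every permutation of r₁, r₃, r₅ is realized by a conjugation. So if two of them coincide, all three do, and (N7) proves the claim.

By (N5), they generate a cyclic group or a Klein four-group. In the cyclic case they lie in {r₁, r₁⁻¹}, so two of them coincide. It remains to exclude the case where they are the three involutions of a Klein four-group. In that case r₃r₅⁻¹ = r₁.

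Here C is nonempty, since otherwise sᵢ² = 1 and Φ has finite image. Let 𝒞₁ be the set of curves of maximal size in CRS(s₁). They are boundary curves of O.

The group B = ⟨σ₃, σ₄, σ₅⟩ ≅ B₄ commutes with σ₁, so it permutes 𝒞₁. Take F and x = σ₃σ₅⁻¹ in this copy of B₄. The element x acts on 𝒞₁ as s₁ does, so its action commutes with that of B. Since F is the normal closure of x, (2) shows that F acts trivially on 𝒞₁.

Hence r₁ fixes every curve of 𝒞₁. By (N5), 𝒞₁ has at most two elements. So B′ fixes a curve c ∈ 𝒞₁.

Collapse D(c) to a point and call it ∞. This gives a homomorphism B′ → B_l/Z(B_l), where l = m − |c| ≥ 3. The commutator subgroup of the target has finite index and is the isomorphic image of B_l′. Its preimage Γ ≤ B′ contains F by (2). So Γ is admissible, and the homomorphism lifts to Γ → B_l.

In this planar setting, O is the core of the multicurve ∂O ∖ {c}, and x acts on it with order two. This contradicts Lemma 3, and proves the claim.

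It follows that CRS(sᵢ) is nonempty. Otherwise sᵢ = sⱼ for all distant i and j, and Φ would be cyclic. Let 𝒞ᵢ be the set of curves of maximal size in CRS(sᵢ). This size does not depend on i.

**Step 3: 𝒞ᵢ ∩ 𝒞ⱼ = ∅ for distant i and j.** The curves of 𝒞ᵢ lie in the core of sᵢsⱼ⁻¹. So sⱼ acts on 𝒞ᵢ as sᵢ does. The set 𝒞ᵢⱼ = 𝒞ᵢ ∩ 𝒞ⱼ is invariant under sᵢ.

Suppose j and j+1 are both distant from i. Then sⱼsⱼ₊₁ commutes with sᵢ and conjugates sⱼ to sⱼ₊₁. Therefore

$$\mathcal C_{i,j+1}=s_js_{j+1}\,\mathcal C_{ij}=s_i^2\,\mathcal C_{ij}=\mathcal C_{ij}.$$

So 𝒞ᵢⱼ does not depend on j. By symmetry and connectivity, it does not depend on the distant pair at all. It is therefore an invariant multicurve, so it is empty. By conjugation, the same holds for any two half-twists about disjoint arcs.

**Step 4: the curves of 𝒞ᵢ have size two.** Consider ⟨σᵢ₋₁, σᵢ, σᵢ₊₁⟩ ≅ B₄. Let g and h be the images of its elements x and y, and put M = CRS(sᵢ) and L = CRS(sᵢ₊₁). By Step 2, g and h are core-trivial.

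Let c ∈ 𝒞ᵢ. By Step 3, c ∉ gM. So gc ≠ c, and c ∈ CRS(h) by (N2). Lemma 2 gives a square c, d, gc, hd with d ∈ 𝒞ᵢ₊₁ and hd ∈ 𝒞ᵢ₋₁.

By Step 3, (N2) and maximality, all curves of 𝒞ᵢ₋₁ ∪ 𝒞ᵢ₊₁ are boundary curves of O_g. By Lemma 1(a), the discs of those other than d and hd miss D(c). The discs of the other curves of 𝒞ᵢ also miss D(c), as do those of 𝒞ⱼ for j distant from i.

So each disc of 𝒞ᵢ meets exactly one disc of 𝒞ᵢ₋₁, exactly one disc of 𝒞ᵢ₊₁, and no other disc of any 𝒞ⱼ. The two intersections are disjoint corners, and together they contain all of its punctures.

Let 𝒦ᵢ be the set of corners between 𝒞ᵢ₋₁ and 𝒞ᵢ. All these corners are pairwise disjoint. Up to isotopy, the pair (𝒞ᵢ₋₁, 𝒞ᵢ) determines 𝒦ᵢ by taking intersections of discs. It also determines 𝒦ᵢ₋₁ and 𝒦ᵢ₊₁, by taking differences of discs.

The class sⱼ preserves each of 𝒞ⱼ₊₂, …, 𝒞ⱼ₋₂. So it preserves 𝒦ᵢ for all i ≠ j, j+1. For the remaining two sets, write

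$$s_j=(s_js_{j+2}^{-1})\,s_{j+2}.$$

The second factor preserves 𝒦ⱼ and 𝒦ⱼ₊₁, and the first exchanges them by Lemma 2.

So the set of all corners is invariant under Φ(Bₙ). By irreducibility, each corner contains just one puncture. Hence the curves of 𝒞ᵢ have size two, and CRS(sᵢ) = 𝒞ᵢ.

**Step 5: conclusion.** The discs of 𝒞₁, …, 𝒞ₙ₋₁ form disjoint chains. The union of each chain is a disc with n punctures. By Step 2, the generators sᵢsⱼ⁻¹ of Φ(Bₙ′) are supported in these discs. By Step 0, the boundaries of these discs are inessential.

So there is a single chain c₁, …, cₙ₋₁, and m ∈ {n, n+1}. Let τᵢ be the half-twist in D(cᵢ).

The class s₁ preserves c₃ and c₄, so it fixes each of the three punctures of D(c₃) ∪ D(c₄). It is periodic on its core, so it is trivial there by (N5). Thus s₁ = τ₁^ε for some integer ε ≠ 0. By conjugation, sᵢ = τᵢ^ε for all i.

Finally, ⟨τ₁, τ₂⟩ ≅ B₃. Evaluating the braid relation between τ₁^ε and τ₂^ε in SL₂(ℤ) gives ε² = 1. ∎

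## 7. Proof of Corollary D

In case (2), put n = 2g+2 and m = 2g′+2. In both cases the source is a quotient of the Teichmüller space 𝒯₀,ₙ by a quotient group of Bₙ. This group acts through the standard surjection π: Bₙ → Mod₀,ₙ. In case (2) this is the Birman–Hilden theorem [FM, §9.4]. The same description applies to the target.

So the given map lifts to a non-constant holomorphic map f: 𝒯₀,ₙ → 𝒯₀,ₘ, equivariant for a homomorphism Φ: Bₙ → Mod₀,ₘ. Fact (H), with V = Confₙ, shows that Φ has infinite irreducible image.

The group Φ(ker π) fixes the image of f pointwise, so it is finite. Since ker π contains the full twist, which has nonzero exponent sum, a cyclic Φ would have finite image. So Theorem C applies.

If m = n+1, then Φ(ker π) is the infinite point-pushing subgroup, which is impossible. Hence m = n. After composing f with a mapping class, Φ is either π or the conjugate of π by a reflection fixing every puncture.

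Thus f descends to a holomorphic self-map f̄ of M₀,ₙ. On the fundamental group, f̄ induces the identity or the automorphism given by that reflection.

For a set I of four marked points, let p_I: M₀,ₙ → M₀,₄ = ℙ¹ ∖ {0, 1, ∞} be the forgetful map. The map p_I∘f̄ has trivial monodromy on the fibers of p_I, so it is constant on them by (H). Therefore p_I∘f̄ = f_I∘p_I for a holomorphic self-map f_I of M₀,₄.

The map f_I takes a loop about each puncture to a loop about the same puncture, up to homotopy and orientation. In particular it is non-constant. By Picard's theorem it is rational, and by the Riemann–Hurwitz formula it has degree one. It fixes 0, 1 and ∞, so it is the identity.

The maps p_I separate the points of M₀,ₙ. So f̄ is the identity. ∎
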